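\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\T}{{\cal T}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\N}{{\cal N}}
\newcommand{\id}{{\rm id}}
\newcommand{\ov}{\overline}
\newcommand{\vt}{\vartheta}
\newcommand{\vno}{\,\overline{\otimes}\,}

\begin{document}
\baselineskip15pt

\title{Conjugation and the Regular Object\\ of a Locally Compact Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Pinzari and Roberts that the
corepresentations of a locally compact quantum group form a tensor category
with conjugation, in which the left and right regular corepresentations are
conjugate and the multiplicative unitary is a regular object. Their solution
of the conjugate equation and their standard braided symmetry are recovered
explicitly.

The adjoint of a coefficient of the multiplicative unitary is computed in two
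ways. Comparing the results reduces the analysis to the fact that an operator
commuting with a bounded positive operator commutes with its square root.
\end{abstract}

\section{Introduction}

This paper takes a second look at the work of Pinzari and Roberts \cite{PR} on
regular objects and conjugation. For a locally compact group, every unitary
representation has a complex conjugate, and the regular representation absorbs
tensor factors on both sides in compatible ways. The principal result of
\cite{PR}, made up of Theorems 5.9 and 5.10 and Proposition 5.13 there, extends
these facts to locally compact quantum groups. It is Theorem 4.3 below. The
original proof constructs common cores of analytic elements, finds the polar
decompositions of three closed operators derived from the coinverse, verifies
intertwining relations for such operators by computing with the Haar weights,
and passes to the universal dual Hopf $C^*$--algebra to define the conjugation.
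None of these steps will be needed.\smallskip

The last step can be avoided by what is now a familiar device: one applies the
unitary antipode to one leg of a corepresentation and a transposition to the
other, as do B\'edos, Conti and Tuset \cite{BCT} and So\l tan and Woronowicz
\cite{SW}. Meyer and Roy \cite{MR} obtain in this way a left regular object from
a right regular one. To put the two structures on a single object compatibly,
one has to know that the modular conjugation of the Haar weight identifies the
regular corepresentation with its own conjugate. Here lies the difficulty of
the theorem, so we prove this identity rather than quote it. Kustermans and Vaes
\cite{KV1}, \cite{KV2} obtain it from polar decompositions of closed operators,
as does \cite{PR}. The treatment closest to ours is that of Masuda, Nakagami and
Woronowicz \cite[\S2]{MNW}, who work with coefficients and separate the unitary
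antipode from the scaling group using theorems on analytic generators of groups
acting on Banach spaces \cite[Appendix F]{MNW}.\smallskip

Our contribution is to replace this analysis by three lines of algebra with
bounded operators, in Lemma 4.2. We use only the definition and closedness of an
analytic generator, and the only polar decomposition is that of Tomita's
operator. One of the two formulae entering the lemma is already the conjugate
equation of \cite{PR}, which therefore needs no separate computation. As in
\cite{PR}, a quantum group comes with its unitary antipode and scaling group;
we make no claim to simplify their construction from the Haar weights. Section 2
contains the categorical generalities, Section 3 the conjugation, and Section 4
the lemma and the theorem.\smallskip

We fix some conventions. Tensor products of Hilbert spaces are treated as
strictly associative, and $\vt$ denotes the flip. Scalar products are linear in
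the second variable, and the adjoint of an antilinear operator is defined by
$(u,Tv)=(v,T^*u)$. Let $V$ be a multiplicative unitary on $K\otimes K$
\cite{BS}. The objects of the tensor $W^*$--category $\C(V)$ are its
corepresentations, the unitaries $W$ on spaces $K\otimes H$ with
$$V_{12}W_{13}W_{23}=W_{23}V_{12}.\eqno(1.1)$$
Multiplicativity means that $V$ is one of them. The arrows $T\in(W,W')$ are the
bounded operators with $(1\otimes T)W=W'(1\otimes T)$, the tensor product is
$W\times W'=W_{12}W'_{13}$, and $\iota(W)$ is the trivial corepresentation on
$H$. For $u,v\in H$ and a normal functional $\omega$ we write
$$W[u,v]:=(\id\otimes\omega_{u,v})(W),\qquad W(\omega):=(\omega\otimes\id)(W),$$
where $\omega_{u,v}(x)=(u,xv)$. Finally, $\ov\omega(x):=\ov{\omega(x^*)}$.

\section{Regular Objects and Conjugation}

The notions and arguments of this section are those of \cite[\S\S2, 4]{PR};
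braided symmetries go back to \cite{DPR}. The proofs are formal, and we give them
so as not to depend on any result of these papers.\smallskip

Let $\T$ be a strict tensor $W^*$--category and $\iota$ a faithful idempotent
tensor $^*$--functor onto a subcategory of Hilbert spaces. We use $\iota$ to
regard arrows as operators, and suppose the flip to be an arrow whenever one of
the two objects is a Hilbert space. An object $V$ is {\it left regular}, or
{\it right regular}, if it is equipped with unitaries, natural in $W$,
$$\xi_W\in(V\times W,V\times\iota(W)),\qquad
\xi_{W\times W'}=(\xi_{W'})_{13}(\xi_W)_{12},\eqno(2.1)$$
or, respectively,
$$\eta_W\in(W\times V,\iota(W)\times V),\qquad
\eta_{W\times W'}=(\eta_W)_{13}(\eta_{W'})_{23}.\eqno(2.2)$$
It is {\it regular} if it has both structures and $(\eta_W)_{12}$ commutes with
$(\xi_{W'})_{23}$ for all $W,W'$. For example, by (1.1), $\xi_W:=W^*$ makes any
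multiplicative unitary $V$ a left regular object of $\C(V)$.\smallskip

By a {\it conjugation} on $\T$ we mean a family of Banach spaces $(W,W')_a$ of
bounded antilinear operators with the following properties. Together with the
arrows of $\T$, they are closed under composition and adjoints. If
$X\in(W_1,W_2)_a$ and $X'\in(W_1',W_2')_a$, then
$$X\times X':=\vt(X\otimes X')\in(W_1\times W_1',W_2'\times W_2)_a.$$
Every bounded antilinear operator between Hilbert space objects is included.
Lastly, each $W$ admits an antiunitary in some $(W,\ov W)_a$, and $\ov W$ is then
called a {\it conjugate} of $W$. This is a conjugation in the sense of
\cite[\S4]{PR}, embedded in that of Hilbert spaces. The identities required there
hold automatically, as they hold for operators.\medskip

\noindent{\bf 2.1 Proposition} {\sl Let $\T$ have a conjugation, let $V$ be left
regular and let $B\in(V,V')_a$ be antiunitary. Then $V'$ is right regular with
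$$\eta_W:=(C\times B^*)^*\,\xi_{\ov W}\,(C\times B^*),$$
where $C\in(W,\ov W)_a$ is any antiunitary.}\smallskip

\noindent{\bf Proof.} The three factors are arrows
$W\times V'\to V\times\ov W\to V\times\iota(\ov W)\to\iota(W)\times V'$.
Let $C'\in(W',\ov{W'})_a$ be antiunitary. If $T\in(W,W')$, the naturality of
$\xi$ for $C'TC^*$ is that of $\eta$ for $T$. Taking $T=1$, we see that $\eta_W$
does not depend on $C$. We may therefore compute $\eta_{W\times W'}$ with
$C\times C'$. Since $C\times C'\times B^*$ reverses the order of the three
factors, (2.1) for $\ov{W'}\times\ov W$ becomes (2.2).\medskip

The next proposition explains the interest of regular objects. The transformation
in its second part is called the {\it standard braided symmetry}.\medskip

\noindent{\bf 2.2 Proposition} {\sl
\begin{description}
\item{\rm a)} If $V$ is left regular, $\xi_V^*$ is a multiplicative unitary and
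$W\mapsto\xi_W^*$ is a faithful tensor $^*$--functor into $\C(\xi_V^*)$.
Symmetrically, if $V$ is right regular, $W\mapsto\eta_W$ is such a functor into
the representations of the multiplicative unitary $\eta_V$.
\item{\rm b)} If $V$ is regular, the natural unitaries
$\varepsilon_W:=\xi_W^*\vt\eta_W\in(W\times V,V\times W)$ satisfy
$\varepsilon_{W\times W'}=(\varepsilon_W\otimes1)(1\otimes\varepsilon_{W'})$.
\end{description}}

\noindent{\bf Proof.} a) By (2.1) the unitary $\xi_{\mathbb C}$ is idempotent,
hence equal to 1. Naturality for the arrows ${\mathbb C}\to\iota(W)$ gives
$\xi_{\iota(W)}=1$. Naturality for the arrow $\xi_W$ now reads
$$(\xi_W)_{23}(\xi_W)_{13}(\xi_V)_{12}=(\xi_V)_{12}(\xi_W)_{23}.$$
The adjoint of this equation is (1.1) for $\xi_V^*$ and $\xi_W^*$, and $W=V$ gives
multiplicativity. Arrows are preserved by naturality and tensor products by
(2.1). The other case follows by reversing all tensor products.

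b) Put $\eta'_W:=\vt\eta_W\vt$. Apart from a common flip on the right, the two
sides are
$$(\xi_W^*)_{12}(\xi_{W'}^*)_{13}(\eta'_W)_{12}(\eta'_{W'})_{13}
\quad\text{and}\quad
(\xi_W^*)_{12}(\eta'_W)_{12}(\xi_{W'}^*)_{13}(\eta'_{W'})_{13},$$
and the middle factors commute by regularity.

\section{Conjugate Corepresentations}

We now fix a locally compact quantum group and list the properties to be used.
They are those taken as the starting point in \cite[\S5]{PR}, written for the
weak closure $M$ of the algebra on the GNS space $K$ of the left Haar weight; see
\cite{KV1} and \cite[\S1]{KV2} for this standard form of the theory.\smallskip

Thus $M$ has a normal coproduct $\delta$ and a normal semifinite faithful left
invariant weight $\phi$, with GNS map $\Lambda:\N_\phi\to K$. The multiplicative
unitary $V\in M\vno B(K)$, or left regular corepresentation, satisfies
$\delta(x)=V^*(1\otimes x)V$ and is defined by
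$$V(\omega)^*\Lambda(a)=\Lambda\big((\ov\omega\otimes\id)\delta(a)\big),
\qquad a\in\N_\phi,\ \omega\in M_*.\eqno(3.1)$$
The unitary antipode $R$ is an involutive $^*$--antiautomorphism of $M$. It commutes
with the scaling group $\tau$, a $\sigma$--weakly continuous one--parameter group
of $^*$--automorphisms. With $\theta$ the flip of $M\vno M$, and for some $\nu>0$,
$$\delta R=\theta(R\otimes R)\delta,\qquad
\delta\tau_t=(\tau_t\otimes\tau_t)\delta,\qquad
\phi\tau_t=\nu^{-t}\phi.\eqno(3.2)$$
The coinverse is the closed map $\kappa=R\tau_{-i/2}$. Strong left invariance
says that, for $a,b\in\N_\phi$, it is defined on
$(\id\otimes\phi)(\delta(a^*)(1\otimes b))$ with value
$(\id\otimes\phi)((1\otimes a^*)\delta(b))$. By (3.1) these two elements are
$V[\Lambda a,\Lambda b]$ and $V[\Lambda b,\Lambda a]^*$. As $\kappa$ is closed,
$$\kappa(V[v,u])=V[u,v]^*,\qquad u,v\in K.\eqno(3.3)$$
Let $(K_r,\pi_r,\Lambda_r)$ be the GNS triple of the right Haar weight $\phi R$.
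The right regular corepresentation is the operator $V_r\in M\vno B(K_r)$ induced
by $a\otimes b\mapsto\theta\delta(b)(a\otimes1)$, that is,
$$V_r(\omega)\Lambda_r(b)=\Lambda_r\big((\id\otimes\omega)\delta(b)\big),
\qquad b\in\N_{\phi R}.$$
An antiunitary $Y:K_r\to K$ is defined by $Y\Lambda_r(b)=\Lambda(R(b)^*)$, and it
satisfies $Y\pi_r(x)Y^*=R(x)^*$.\smallskip

Equation (1.1) can be written $W_{13}=V_{12}^*W_{23}V_{12}W_{23}^*$, and the right
side commutes with $M'\otimes1\otimes1$. Hence the corepresentations on $H$ are
precisely the unitaries $W\in M\vno B(H)$ with
$(\delta\otimes\id)(W)=W_{13}W_{23}$. An antiunitary $C$ defined on $H$ gives a
linear $^*$--antiisomorphism $t_C(x):=Cx^*C^*$. Following \cite{BCT}, \cite{SW}, we
set $W^C:=(R\otimes t_C)(W)$. Equivalently,
$$W^C[Cu,Cv]=R(W[v,u]),\qquad\text{or}\qquad
W^C(\omega)=C\,W(\omega R)^*\,C^*.\eqno(3.4)$$
The second formula shows that $W^C$ is the conjugate used in Theorem 5.10 of
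\cite{PR}, since the involution $j'$ appearing there sends $\omega$ to the adjoint
of $\omega R$ in the dual algebra.\medskip

\noindent{\bf 3.1 Lemma} {\sl Let $W,W'$ be corepresentations and $C,C'$
antiunitaries defined on their spaces. Then
\begin{description}
\item{\rm a)} $W^C$ is a corepresentation and $(W^C)^{C^*}=W$,
\item{\rm b)} $C'TC^*\in(W^C,{W'}^{C'})$ for $T\in(W,W')$,
\item{\rm c)} $(W\times W')^{C\times C'}={W'}^{C'}\times W^C$,
\item{\rm d)} $V^{Y^*}=V_r$.
\end{description}}

\noindent{\bf Proof.} a) A tensor product of normal $^*$--antiisomorphisms is again
one. So $W^C$ is unitary and, by (3.2),
$$(\delta\otimes\id)(W^C)=(\theta\otimes\id)(R\otimes R\otimes t_C)(W_{13}W_{23})
=(\theta\otimes\id)(W^C_{23}W^C_{13})=W^C_{13}W^C_{23}.$$
The second assertion holds because $R^2$ and $t_{C^*}t_C$ are identity maps.

b) The relation $T^*\in(W',W)$ says that $W[v,T^*u]=W'[Tv,u]$. Applying $R$ gives
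$W^C[CT^*u,Cv]={W'}^{C'}[C'u,C'Tv]$, which is the claim.

c) The map $R\otimes t_C\otimes t_{C'}$ sends $W_{12}W'_{13}$ to
$({W'}^{C'})_{13}(W^C)_{12}$. Now flip the last two factors.

d) By (3.4), (3.1) and (3.2), for $b\in\N_{\phi R}$,
\begin{align*}
YV^{Y^*}(\omega)\Lambda_r(b)&=V(\omega R)^*\Lambda(R(b)^*)
=\Lambda\big(((\omega R\otimes\id)\delta(Rb))^*\big)\\
&=\Lambda\big(R((\id\otimes\omega)\delta(b))^*\big)=YV_r(\omega)\Lambda_r(b).
\end{align*}

\noindent{\bf 3.2 Proposition} {\sl The spaces
$(W,W')_a:=\{TC:T\in(W^C,W')\}$ do not depend on the antiunitary $C$ and form a
conjugation on $\C(V)$.}\smallskip

\noindent{\bf Proof.} Independence of $C$ is Lemma 3.1 b) with $T=1$. The spaces
are plainly stable under composition with linear arrows on the left, and by b)
also on the right. By a), $C^*\in(W^C,W)_a$, so $(TC)^*=C^*T^*$ is an antilinear
arrow. If $X'$ and $X$ are composable antilinear arrows, we may thus write
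$X'=T'C$ and $X^*=TC$ with the same $C$, and $X'X=T'T^*$ is a linear arrow. Tensor
products are covered by c), as $TC\times T'C'=(T'\otimes T)(C\times C')$. Finally,
$C\in(W,W^C)_a$, and $W^C$ is trivial when $W$ is.

\section{The Regular Corepresentation}

Let $S=J\Gamma^{1/2}$ be Tomita's operator, the closure of
$\Lambda(a)\mapsto\Lambda(a^*)$, $a\in\N_\phi\cap\N_\phi^*$. From modular theory
\cite[Chapters VI, VII]{Tak} we need that $S$ and $J$ are involutions and that
$$S^*=J\Gamma^{-1/2},\qquad J\Gamma J=\Gamma^{-1},\qquad JMJ=M'.$$
The scaling group provides two further positive nonsingular operators, defined by
$$\Delta^{it}\Lambda(a)=\nu^{t/2}\Lambda(\tau_t(a)),\qquad
\Delta_r^{it}\Lambda_r(b)=\nu^{t/2}\Lambda_r(\tau_t(b)).$$
Indeed, these are unitary groups by (3.2), and they are weakly continuous because
a GNS map is closed for the $\sigma$--weak and weak topologies. We have
$Y\Delta_r^{it}=\Delta^{it}Y$, and so, $Y$ being antilinear,
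$\Delta_r^{1/2}Y^*=Y^*\Delta^{-1/2}$.\smallskip

There are two well known expressions for the adjoint of a coefficient of $V$,
cf.\ \cite{KV1}, \cite{MNW}. One reflects the fact that $\delta$ preserves
adjoints, the other is strong left invariance.\medskip

\noindent{\bf 4.1 Lemma} {\sl Whenever $u$ and $v$ lie in the domains of the
operators applied to them,
$$V[u,v]^*=V[J\Gamma^{1/2}u,J\Gamma^{-1/2}v],\eqno(4.1)$$
$$V[u,v]^*=R\big(V[\Delta^{-1/2}v,\Delta^{1/2}u]\big).\eqno(4.2)$$}

\noindent{\bf Proof.} By (3.1), $V(\omega)^*Su=SV(\ov\omega)^*u$ for
$u\in\Lambda(\N_\phi\cap\N_\phi^*)$, and hence, taking closures, for $u\in\D_S$.
Therefore
$$\omega(V[Su,S^*v])=(SV(\ov\omega)^*u,S^*v)=(v,V(\ov\omega)^*u)
=\omega(V[u,v]^*),$$
which is (4.1). Next, (3.1) and $\delta\tau_t=(\tau_t\otimes\tau_t)\delta$ give
$V(\omega)^*\Delta^{it}=\Delta^{it}V(\omega\tau_t)^*$, in other words
$$\tau_t(V[v,u])=V[\Delta^{it}v,\Delta^{it}u].$$
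The function $z\mapsto V[\Delta^{i\bar z}v,\Delta^{iz}u]$ is bounded and norm
continuous for $-1/2\le{\rm Im}\,z\le0$, and analytic in the interior. By the
definition of $\tau_{-i/2}$, we get
$\tau_{-i/2}(V[v,u])=V[\Delta^{-1/2}v,\Delta^{1/2}u]$, so (3.3) yields (4.2).\medskip

We compare the two expressions on subspaces where all the operators are bounded.
The last step is the elementary argument showing that similar unitary matrices
are unitarily equivalent, with $R\otimes t_J$ in the role of the adjoint.\medskip

\noindent{\bf 4.2 Lemma} {\sl $V^J=V$. Thus $J\in(V,V)_a$.}\smallskip

\noindent{\bf Proof.} Since $\tau_t$ preserves adjoints, $\Delta^{it}$ commutes with
$S$, hence with $\Gamma$ and $J$. In particular $J\Delta J=\Delta^{-1}$. Let $L$ be
the joint spectral subspace of $\Gamma$ and $\Delta$ for the square $[1/n,n]^2$.
Then $JL=L$, and $\Gamma$ and $\Delta$ restrict to commuting bounded invertible
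operators on $L$. On $K\otimes L$, consider the positive invertible operator
$E:=1\otimes\Gamma^{1/2}\Delta^{-1/2}$ and the compressions $X$ of $V$ and
$\tilde X$ of $V^J$.

Equating the right sides of (4.2) and (4.1), applying $R$ and using (3.4), we find
$$V[\Delta^{-1/2}v,\Delta^{1/2}u]=V^J[\Gamma^{-1/2}v,\Gamma^{1/2}u],
\qquad u,v\in L.$$
On replacing $v$ by $\Gamma^{1/2}v$ and $u$ by $\Delta^{-1/2}u$, this reads
$$EX=\tilde XE.$$
The involutive antiautomorphism $R\otimes t_J$ of $M\vno B(L)$ exchanges $X$ with
$\tilde X$ and $E$ with $E^{-1}$. It turns the last equation into
$\tilde XE^{-1}=E^{-1}X$, that is,
$$E\tilde X=XE.$$
Consequently
$$E^2X=E\tilde XE=XE^2.$$
So $X$ commutes with $E$, the positive square root of $E^2$, and
$\tilde X=EXE^{-1}=X$. The subspaces $L$ increase with $n$ and have dense union,
whence $V^J=V$.\medskip

We can now prove the theorem of Pinzari and Roberts. To state it, put $U:=JY$ and
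$$\rho(x):=JR(x)^*J=U\pi_r(x)U^*,\qquad x\in M,$$
so that $\rho$ is a $^*$--isomorphism of $M$ onto $M'$. Let
$Z:=(\pi_r\otimes\id)(V^*)$. By (3.1), this is the unitary on $K_r\otimes K$
induced by $a\otimes b\mapsto\delta(b)(a\otimes1)$.\medskip

\noindent{\bf 4.3 Theorem} {\sl Let $V$ be the multiplicative unitary of a locally
compact quantum group.
\begin{description}
\item{\rm a)} The tensor $W^*$--category $\C(V)$ has a conjugation in which any
antiunitary $C$ defined on the space of $W$ is an arrow from $W$ to $W^C$.
\item{\rm b)} $V_r$ is a conjugate of $V$, by way of $Y^*$, and a right regular
object. The closed antilinear operator $T:=\Delta_r^{1/2}Y^*$ solves the conjugate
equation
$$V_r[u,Tv]=V[T^*u,v]^*,\qquad u\in\D_{T^*},\ v\in\D_T.\eqno(4.3)$$
\item{\rm c)} $U$ is a unitary in $(V_r,V)$. With $\xi_W=W^*$ and the right regular
structure carried over from $V_r$ by $U$, $V$ is a regular object. Its standard
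braided symmetry is
$$\varepsilon_W=W\,(\rho\otimes\id)(W)\,\vt,\qquad W\in\C(V).$$
In particular, $\varepsilon_V=V(U\otimes1)Z^*(U^*\otimes1)\vt$.
\end{description}}

\noindent{\bf Proof.} Part a) is Proposition 3.2.

b) We have $Y^*\in(V,V_r)_a$ by Lemma 3.1 d), so $V_r$ is right regular by
Proposition 2.1. Since $T=Y^*\Delta^{-1/2}$ and $T^*=\Delta^{-1/2}Y$, equations (3.4)
and (4.2) give
$$V_r[u,Tv]=R\big(V[\Delta^{-1/2}v,Yu]\big)=V[T^*u,v]^*.$$

c) By Lemma 4.2, $U=JY$ is a product of two antiunitary arrows, hence a unitary
arrow. As $UY^*=J$, the structure carried over from $V_r$ is that given by
Proposition 2.1 with $B=J$. Thus
$$\vt\eta_W\vt=(J\otimes C^*)(W^C)^*(J\otimes C)
=(t_J\otimes t_{C^*})(W^C)=(\rho\otimes\id)(W).$$
The leg of $\eta_W$ acting on $K$ therefore lies in $M'$, whereas that of
$\xi_{W'}={W'}^*$ lies in $M$. So $(\eta_W)_{12}$ and $(\xi_{W'})_{23}$ commute and
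$V$ is regular. The formulae for $\varepsilon$ follow from Proposition 2.2 b),
completing the proof.\medskip

Taking matrix elements of (4.3) between vectors of $K$ gives equation (5.1) of
\cite{PR}. The operator $T$ is also written there as $Y^*\Delta^{1/2}$; with
$\Delta$ as defined above, that exponent should be $-1/2$. The unitary called $U$
there differs from ours by a phase, which cancels in $\varepsilon_V$. We have used
neither separability nor the regularity of $V$ in the sense of \cite{BS}. For a
locally compact group, $\rho$ is induced by inversion, so
$(\rho\otimes\id)(W)=W^*$ and $\varepsilon$ is the flip.

\end{document}
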